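# Gårding inequalities for the volume integral equation of an anisotropic grating, by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechleiter and Nguyen stated Gårding inequalities, in weighted and unweighted Sobolev spaces, for the strongly singular volume integral operator of TM scattering by a grating with positive or negative contrast. We derive all four inequalities from one integration by parts and one completed square, working directly at the physical wave number. The same proof extends the unweighted inequalities from $C^{2,1}$ domains and coefficients to Lipschitz domains and continuous coefficients. The weighted theorem is false as printed, because of two misstatements. We correct both and show by counterexample that neither correction can be omitted.

## 1. Introduction

TM scattering by a grating with contrast $Q$ leads to a volume integral equation with operator $Av=v-\operatorname{div}V(Q\nabla v)$, where $V$ is the quasi-periodic Helmholtz potential. The integral term is not compact, so the Riesz theory does not apply. A Gårding inequality takes its place.

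**Previous results.** Kirsch and Lechleiter [KL] treated positive scalar contrasts in free space, using weighted spaces. Lechleiter and Nguyen extended their method to anisotropic gratings and to negative contrasts. Their main result is [LN, Theorem 11]. They deduced unweighted inequalities for a real scalar contrast $q$, when the scatterer and $\sqrt{|q|}$ are of class $C^{2,1}$ [LN, Theorem 16]. The latter result is used for Galerkin methods in [LN2], and a Gårding-type estimate for Maxwell's equations appears in [NN].

There are also other approaches to solvability in free space. Costabel [C] characterizes the Fredholm property for scalar coefficients that are $C^1$ up to the interface, using boundary integral operators. Bonnet [B] treats anisotropic elastic and conducting media by a Neumann series. To our knowledge, the simplest existing proof of the inequalities themselves is that of [LN]. It has four parts.

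1. The mapping properties of $V$ are found by splitting off a Hankel function and computing the Fourier coefficients of a periodized kernel.
2. The wave number $k$ is replaced by $\mathrm i$. An expansion of the two Green's functions shows that the error is compact.
3. The two signs are treated separately. The negative case needs a lower bound for the potential and a further chain of estimates.
4. For the unweighted inequalities, the operator is conjugated by $\sqrt{|q|}$. The resulting commutator is controlled by $H^3$ regularity for transmission problems.

**What is new.** In our proof, part 1 becomes a one-dimensional convolution estimate, parts 2 and 4 disappear, and part 3 becomes the pointwise identity (6). Apart from basic Hilbert space theory and Fourier series, we use only Young's convolution inequality, Tietze's extension theorem and Rellich's theorem on a rectangle.

The proof also gives more. The unweighted inequalities hold for Lipschitz domains and continuous $q$. For positive contrast, we do not need the weighted space to embed compactly in $L^2$. That embedding is invoked in [LN], but it need not be compact when the weight degenerates.

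We keep from [LN] the idea of testing with an extension of $v$, which is related to $T$-coercivity [BCZ]. Lemma 5 is the elementary case of the div–curl lemma of Murat and Tartar [M]; we prove it in full. No result of [LN] is used.

## 2. Setting

Fix $k>0$ and $\alpha\in\mathbb R$. For $j\in\mathbb Z$ put $\alpha_j=j+\alpha$ and $\beta_j=(k^2-\alpha_j^2)^{1/2}$, with nonnegative real and imaginary parts. As in [LN], assume that no $\beta_j$ vanishes.

A function is *quasi-periodic* if $u(x_1+2\pi,x_2)=e^{2\pi\mathrm i\alpha}u(x)$. We then write $u=\sum_j u_j(x_2)e^{\mathrm i\alpha_jx_1}$. It is *radiating* if each $u_j$ is a multiple of $e^{\pm\mathrm i\beta_jx_2}$ for large $\pm x_2$. The space $H^\ell_\alpha(U)$ consists of the restrictions to $U$ of quasi-periodic functions in $H^\ell_{\rm loc}(\mathbb R^2)$, with the norm of $H^\ell(U)$. The dot product is bilinear.

Let $\Omega_r=(-\pi,\pi)\times(-r,r)$. One period of the grating is a Lipschitz domain $D\subset\Omega_\rho$, and we set $B=\Omega_{2\rho}$. Domains and coefficients are regarded as $2\pi$-periodic in $x_1$, and their regularity is understood in that sense. For negative contrasts we fix any bounded linear extension operator
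$$E:H^1_\alpha(D)\to H^1_\alpha(B),\qquad (Ev)|_D=v .$$

### The potential

Define
$$G(x)=\frac{\mathrm i}{4\pi}\sum_{j\in\mathbb Z}\frac{e^{\mathrm i\alpha_jx_1+\mathrm i\beta_j|x_2|}}{\beta_j},\qquad Vf(x)=\int_BG(x-y)f(y)\,dy,\qquad Lf=\operatorname{div}Vf,$$
where $V$ acts componentwise on vector fields. Densities $f$ given on $D$ or $B$ are extended by zero within the period, and then quasi-periodically.

**Lemma 1.** *For every $r>0$, the operator $V:L^2(B)\to H^2_\alpha(\Omega_r)$ is bounded, and $(\Delta+k^2)Vf=-f$. Hence $L:L^2(B)^2\to H^1_\alpha(B)$ is bounded, and*
$$\operatorname{div}(\nabla Lf+f)=-k^2Lf. \tag{1}$$
*The functions $Vf$ and $Lf$ are radiating. A radiating solution of $(\Delta+k^2)u=0$ in $\mathbb R^2$ is zero.*

*Proof.* The $j$th coefficient of $Vf$ is $p_j=g_j*f_j$, where $g_j(y)=\frac{\mathrm i}{2\beta_j}e^{\mathrm i\beta_j|y|}$. Since $g_j''+\beta_j^2g_j=-\delta$, we have $p_j''+\beta_j^2p_j=-f_j$.

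If $\alpha_j^2>k^2$, then $\|g_j\|_{L^1}=|\beta_j|^{-2}$ and $\|g_j'\|_{L^1}=|\beta_j|^{-1}$. For the finitely many other $j$, the functions $g_j$ and $g_j'$ are bounded. Moreover, $|\beta_j|$ is comparable to $1+|j|$. Young's inequality and the equation for $p_j$ therefore give
$$(1+|j|)^2\|p_j\|+(1+|j|)\|p_j'\|+\|p_j''\|\le C_r\|f_j\|_{L^2(\mathbb R)},$$
with $L^2(-r,r)$ norms on the left. Parseval's identity yields the bound on $V$, and the equations for the $p_j$ yield $(\Delta+k^2)Vf=-f$. Taking the divergence gives (1).

The formula for $g_j$ shows that $Vf$ and $Lf$ are radiating. Finally, a solution of $u_j''+\beta_j^2u_j=0$ on $\mathbb R$ that is a multiple of $e^{\mathrm i\beta_jx_2}$ near $+\infty$ and of $e^{-\mathrm i\beta_jx_2}$ near $-\infty$ is zero. ∎

### The weighted space

Let $Q\in L^\infty(D,\mathbb C^{2\times2})$, and set $Q=0$ outside $D$. Write $Q=R+\mathrm iS$ with $R$ and $S$ Hermitian. Assume that, for a fixed sign $s=\pm1$, the matrix $|R|=sR$ is positive definite almost everywhere in $D$. Following [LN], put
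$$a_Q(u,v)=\int_D\big(sQ\nabla u\cdot\nabla\bar v+u\bar v\big),$$
and let $H^1_{\alpha,Q}(D)$ be the completion of $H^1_\alpha(D)$ in the norm $(\operatorname{Re}a_Q(v,v))^{1/2}$. The volume integral operator is
$$Av=v-L(Q\nabla v)|_D .$$

To define $A$ on the completion, we make the same assumption as [LN, Lemma 7]:
$$|S(x)\xi|\le c_0|R(x)\xi|\qquad\text{for a.e. }x\in D\text{ and all }\xi\in\mathbb C^2. \tag{2}$$
The constant $c_0$ is arbitrary, so (2) is automatic when $R$ is uniformly definite.

Put $P=|R|^{1/2}$. The Hermitian matrix $P^{-1}SP^{-1}$ is similar to $S|R|^{-1}$, so by (2) its norm is at most $c_0$. Thus $|Q\xi\cdot\bar\eta|\le(1+c_0)|P\xi||P\eta|$. It follows that $a_Q$, the map $v\mapsto Q\nabla v\in L^2(D)^2$, and $A$ all extend continuously to $H^1_{\alpha,Q}(D)$.

## 3. Results

**Theorem 2 (weighted inequalities).** *Let $X=H^1_{\alpha,Q}(D)$. Assume one of the following.*

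*(a) $R>0$ almost everywhere in $D$. In this case $s=1$, and we put $C=1$.*

*(b) $R\le-\lambda I$ almost everywhere in $D$, where $\lambda>\|E\|^2$. In this case $s=-1$, and we put $C=\lambda/\|E\|^2-1>0$.*

*Then there is a compact operator $K$ on $X$ such that*
$$s\operatorname{Re}a_Q(v,Av)\ge C\|v\|_X^2-\operatorname{Re}\langle Kv,v\rangle_X\qquad(v\in X).$$

**Theorem 3 (unweighted inequalities).** *Let $X=H^1_\alpha(D)$. Let $Q=qI$, where $q$ is real, continuous and nowhere zero on $\overline D$. Assume (a) or (b), with the same $s$ and $C$. Then there is a compact operator $K$ on $X$ such that*
$$s\operatorname{Re}\langle Av,v\rangle_X\ge C\|v\|_X^2-\operatorname{Re}\langle Kv,v\rangle_X\qquad(v\in X).$$

**Corollary 4 (solvability).** *Under the hypotheses of either theorem, $A$ is Fredholm of index zero on $X$. Suppose that $A$ is injective. Then, for every $f\in L^2(D)^2$, the equation $u=L(Q\nabla u+f)|_D$ has exactly one solution in $H^1_\alpha(D)$. The function $U=L(Q\nabla u+f)$ is the unique radiating solution of*
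$$\operatorname{div}((I+Q)\nabla U)+k^2U=-\operatorname{div}f. \tag{3}$$

The scattering problem for an incident wave $u^i$ is (3) with $f=Q\nabla u^i$.

Theorem 3 contains [LN, Theorem 16], and Corollary 4 corresponds to [LN, Theorems 14 and 18]. Theorem 2 is [LN, Theorem 11], with no smallness or sign condition on the imaginary part of $Q$, after two corrections.

* **The order of the arguments.** The printed statement has $a_Q(Av,v)$ in place of $a_Q(v,Av)$. The real parts agree when $Q$ is Hermitian. In general, the quantity computed in the proof in [LN] is $\operatorname{Re}a_Q(v,Av)$.
* **The eigenvalue in (b).** The printed hypothesis is $R<-I$ together with $\|E\|^2<\inf_D|R|_2$. The spectral norm $|R|_2$ is the largest eigenvalue of $|R|$. The proof in [LN] needs the smallest eigenvalue, as in (b). The two conditions agree for isotropic contrasts.

Section 5 shows that the statement is false if either correction is omitted.

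## 4. Proofs

For real functions of $v\in X$, write $\simeq$ for equality up to a term $\operatorname{Re}\langle Kv,v\rangle_X$ with $K$ compact. If $T_1,T_2$ are bounded operators from $X$ to a Hilbert space and $T_2$ is compact, then $\operatorname{Re}\langle T_1v,T_2v\rangle\simeq0$: take $K=T_2^*T_1$. By Rellich's theorem, every bounded operator $X\to H^1_\alpha(B)$ is compact into $L^2(B)$.

A *cut-off* is a continuous function $m\ge0$ that is $2\pi$-periodic in $x_1$ and has support in $\{|x_2|<2\rho\}$.

**Lemma 5.** *Let $m$ be a cut-off. Let $f\in L^2(B)^2$ and $z\in H^1_\alpha(B)$ depend linearly and boundedly on $v\in X$. Then*
$$\operatorname{Re}\int_B m\,(\nabla Lf+f)\cdot\nabla\bar z\simeq0 .$$

*Proof.* Suppose first that $m$ is smooth, and test (1) with $m\bar z$. Quasi-periodicity and the support of $m$ leave no boundary terms, so
$$\int_B m\,(\nabla Lf+f)\cdot\nabla\bar z=\int_B\big[k^2m\,Lf-(\nabla Lf+f)\cdot\nabla m\big]\,\bar z .$$
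The bracket defines a bounded operator $X\to L^2(B)$, and $v\mapsto z$ is compact into $L^2(B)$. Hence the sesquilinear form on the left is represented by a compact operator on $X$.

This operator is linear in $m$, with norm at most a constant times $\|m\|_\infty$. Mollifying $m$ gives the general case, since norm limits of compact operators are compact. ∎

### Proof of Theorems 2 and 3

**The cut-off.** For Theorem 2, choose a cut-off with $m=1$ on $D$ and $m\le1$. For Theorem 3, use Tietze's theorem to choose one with $m=1/|q|$ on $D$ and $m\le\max_{\overline D}1/|q|$. Put
$$a(u,v)=\int_D\big(s\,mQ\nabla u\cdot\nabla\bar v+u\bar v\big),\qquad N(v)=\int_Dm|R|\nabla v\cdot\nabla\bar v . \tag{4}$$
Then $a=a_Q$ in Theorem 2, and $a$ is the inner product of $H^1(D)$ in Theorem 3. In both theorems $\|v\|_X^2=N(v)+\|v\|_{L^2(D)}^2$, and the quantity to be bounded below is $s\operatorname{Re}a(v,Av)$. In case (b), both choices of $m$ satisfy
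$$m|R|\ge\lambda M I\quad\text{on }D,\qquad\text{where }M=\max m. \tag{5}$$

**The square.** By density it suffices to take $v\in H^1_\alpha(D)$. Let $w=L(Q\nabla v)$, so that $Av=v-w$ on $D$. Put
$$t=0,\quad\psi=0\quad\text{in case (a)};\qquad t=\lambda/\|E\|^2,\quad\psi=tEv\quad\text{in case (b)}.$$
In case (b), the norm of $X$ is equivalent to that of $H^1(D)$. So in both cases $w,\psi\in H^1_\alpha(B)$ depend linearly and boundedly on $v\in X$.

Since $\psi=tv$ on $D$ and $Q=0$ outside $D$, the following holds almost everywhere in $B$:
$$\begin{aligned}&\operatorname{Re}\Big[Q\nabla v\cdot\nabla\overline{(v-w)}+(\nabla w+Q\nabla v)\cdot\nabla\overline{(w-2\psi)}\Big]\\&\qquad=(1-2t)\,R\nabla v\cdot\nabla\bar v+|\nabla(w-\psi)|^2-|\nabla\psi|^2 .\end{aligned}\tag{6}$$
Indeed, the two terms $\mp Q\nabla v\cdot\nabla\bar w$ cancel, and $|\nabla w|^2-2\operatorname{Re}(\nabla w\cdot\nabla\bar\psi)=|\nabla(w-\psi)|^2-|\nabla\psi|^2$.

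Multiply (6) by $m$ and integrate over $B$. The second term on the left is $\simeq0$, by Lemma 5 with $f=Q\nabla v$ and $z=w-2\psi$. Also $\operatorname{Re}\int_Dv\bar w\simeq0$, because $v\mapsto w$ is compact into $L^2$. By (4),
$$s\operatorname{Re}a(v,Av)\simeq s(1-2t)N(v)+s\|v\|^2_{L^2(D)}+\int_Bm|\nabla(w-\psi)|^2-\int_Bm|\nabla\psi|^2. \tag{7}$$

**Case (a).** The right side of (7) is $\|v\|_X^2+\int_Bm|\nabla w|^2\ge\|v\|_X^2$.

**Case (b).** By the choice of $t$ and by (5),
$$\int_Bm|\nabla\psi|^2\le t^2M\|E\|^2\|v\|^2_{H^1(D)}=t\lambda M\|v\|^2_{H^1(D)}\le tN(v)+t\lambda M\|v\|^2_{L^2(D)}. \tag{8}$$
The right side of (7) is therefore at least
$$(t-1)\|v\|_X^2-t(1+\lambda M)\|v\|^2_{L^2(D)} .$$
Here $t-1=C$. Finally $\|v\|_{L^2(D)}^2\simeq0$, because $v=(Ev)|_D$ and $E$ is compact into $L^2(B)$. ∎

### Proof of Corollary 4

Write $a(u,v)=\langle Tu,v\rangle_X$. Since $\operatorname{Re}a(v,v)=\|v\|_X^2$, the Lax–Milgram lemma shows that $T$ is invertible. The inequality just proved says that $sT^*A+K$ is coercive, so this operator is invertible too. Thus $A$ is the sum of an invertible and a compact operator, and is Fredholm of index zero.

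If $A$ is injective, then $Au=(Lf)|_D$ has exactly one solution in $X$. Since $u=L(Q\nabla u+f)|_D$, it lies in $H^1_\alpha(D)$. By Lemma 1, $U=L(Q\nabla u+f)$ is a radiating solution of (3).

Conversely, let $U$ be any radiating solution of (3). Then $U-L(Q\nabla U+f)$ is a radiating solution of the homogeneous Helmholtz equation, so it vanishes. Hence $U|_D$ solves the integral equation, and $U$ is unique. ∎

## 5. The two corrections are necessary

Nothing in this section is needed for the proofs above. Both examples use the fact that $\langle Kv_n,v_n\rangle\to0$ when $K$ is compact and $v_n$ tends weakly to zero.

**Example 6 (the order of the arguments).** Let $D$ be arbitrary, and let $Q=qI$ with constant $q=\tau+\mathrm i\mu$, where $\tau\neq0$. For $v\in C_c^\infty(D)$, the function $L(\nabla v)+v+k^2Vv$ is a radiating solution of the homogeneous Helmholtz equation. It vanishes by Lemma 1, so
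$$Av=(1+q)v+qk^2Vv .$$

Fix $x_0\in D$ and $\phi\in C_c^\infty(\mathbb R^2)$ with $\|\nabla\phi\|_{L^2}=1$. For large $n$, put $v_n(x)=\phi(n(x-x_0))$. Then $\|\nabla v_n\|_{L^2}=1$ and $\|v_n\|_{L^2}\to0$. Hence $v_n\rightharpoonup0$ in $X=H^1_{\alpha,Q}(D)$, and $Vv_n\to0$ in $H^1(D)$. Therefore
$$s\operatorname{Re}a_Q(Av_n,v_n)\to\operatorname{Re}[q(1+q)]=\tau+\tau^2-\mu^2,\qquad\|v_n\|_X^2\to|\tau| .$$

The printed inequalities would force the first limit to be positive. For $q=1+2\mathrm i$, which satisfies (a), the limit is $-2$. For $\tau<-\|E\|^2$ and $\mu=|\tau|$, which satisfies (b), it is $\tau<0$. So both printed inequalities fail. With the arguments in the order of Theorem 2, the limit is instead $\tau+\tau^2+\mu^2$.

**Example 7 (the eigenvalue).** Let $D=\Omega_h$ be a slab with $2\rho/3<h<\rho$, and fix $E$. For $\kappa\ge1$, put
$$Q=-\operatorname{diag}(1+\kappa^{-1},\,1+\kappa)\quad\text{in }D .$$
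This matrix is real and symmetric, $Q<-I$, and $|Q|_2=1+\kappa$. So the printed hypothesis holds for large $\kappa$.

For $\alpha_j>0$, consider the surface wave
$$W_j(x)=e^{\mathrm i\alpha_jx_1}\begin{cases}e^{-\alpha_j(x_2-h)},&x_2\ge h,\\ e^{\alpha_j(x_2-h)/\kappa},&0<x_2<h.\end{cases}$$
It solves $\operatorname{div}((I+Q)\nabla W_j)=0$ on each side of the line $x_2=h$. It is continuous across this line, and its conormal derivative there is $-\alpha_je^{\mathrm i\alpha_jx_1}$ from both sides. So it solves the equation throughout $x_2>0$.

Choose a real $\chi\in C_c^\infty(0,2\rho)$ equal to $1$ near $h$, and put $v_j=\alpha_j^{-1/2}\chi(x_2)W_j$. Direct integration shows that $v_j$ is bounded in $H^1(B)$ as $j\to\infty$, with
$$\|v_j\|_{L^2(B)}\to0,\qquad\|\partial_1v_j\|_{L^2(D)}^2\to\pi\kappa .$$
Thus $v_j|_D$ tends to zero weakly in $X$, but not in norm.

On the support of $\chi'$, both $W_j$ and $\nabla W_j$ are exponentially small. Hence
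$$F_j:=\operatorname{div}((I+Q)\nabla v_j)+k^2v_j\to0\quad\text{in }L^2(B).$$
The uniqueness statement in Lemma 1 gives $v_j-L(Q\nabla v_j)=-VF_j$. Therefore $Av_j\to0$ in $X$. So $A$ is not Fredholm, and the inequality in Theorem 2 fails for every $C>0$ and every compact $K$.

**Remark 8 (the proof is sharp for a slab).** For this slab, let $E$ be even reflection across $x_2=\pm h$, and choose $m$ with support in $\{|x_2|<2h\}$. Then
$$\int_Bm|\nabla Ev|^2\le2M\|\nabla v\|^2_{L^2(D)} .$$
So $\|E\|^2$ can be replaced by $2$ in the choice of $t$ and in (8), and the negative case holds for every $\lambda>2$. Example 7 with $\kappa=1$ shows that it fails at $\lambda=2$. This is the classical critical value $1+q=-1$ (see [C]).
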